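\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
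\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\title[Modular symbols with prime power denominators]{Modular symbols and noncongruence cusps with prime power denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $p$. We show that any given class in the integral homology of $X_1(N)$ is a single modular symbol $\{1/q,a/q\}$, for every $q$ divisible by a large enough power of $p$. We also prove a local--global principle for the prime power denominators of the cusps of an arbitrary finite index subgroup of $\SL_2(\Z)$. Both results follow from one theorem on the normal closure of a unipotent matrix, which extends a result of He and Yan on finite abelian covers of modular curves to their universal covers.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $N\ge1$. Let $\Gamma(N)\subset\SL_2(\Z)$ be the principal congruence subgroup of level $N$, and let $\Delta(N)$ be the normal closure of $\begin{psmallmatrix}1&N\\0&1\end{psmallmatrix}$ in $\SL_2(\Z)$. For $N\ge3$, the quotient $\Gamma(N)/\Delta(N)$ is the fundamental group of the compact modular curve $X(N)$. It is infinite as soon as $N\ge6$. We write column vectors as ordered pairs, and we call $(a,q)\in\Z^2$ primitive if $\gcd(a,q)=1$. Such a vector represents the cusp $a/q$.

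The subject of this article is the set of paths from $\infty$ to $a/q$ on a modular curve, where the denominator $q$ is prescribed and the numerator $a$ varies. The integrals of a weight two cusp form along these paths are the coefficients of its Mazur--Tate element of conductor $q$ (see \cite{MT}). We ask which values they take. In group-theoretic terms, the question is which integers $q$ appear as the second coordinate of a vector in a given orbit of a subgroup of $\SL_2(\Z)$.

For a congruence subgroup, the answer is a congruence condition on $q$. For other large subgroups, one hopes that the congruence conditions still suffice when $q$ is large. Bourgain and Kontorovich \cite{BK} proved this for almost all $q$, for a class of thin groups with critical exponent close to $1$. Similarly, Mazur and Rubin conjectured that the modular symbols of denominator $q$ equidistribute modulo suitable primes as $q\to\infty$, and this is known on average over $q$ by \cite{LS,CN}. Results of this kind give no information about a sparse sequence such as $q=p^n$. Sparse sequences can behave differently: Rickards and Stange \cite{RS} found orbits of semigroups that miss all squares although no congruence excludes them.

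The closest earlier result is due to He and Yan \cite[Theorem~1.4]{HY}. Let $\Gamma\subset\SL_2(\Z)$ be a subgroup of finite index containing $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, and let $\overline\Gamma$ be the smallest congruence subgroup containing $\Gamma$. They show that for $n\gg0$, the fractions $a/p^n$ with $a$ in a fixed unit class modulo a suitable power of $p$ meet every $\Gamma$-orbit in their common $\overline\Gamma$-orbit, provided that

\vspace{0.2cm}
\begin{itemize}
\item $\Gamma$ is normal in $\overline\Gamma$ and $\overline\Gamma/\Gamma$ is abelian;
\vspace{0.2cm}
\item $\Gamma$ contains the stabilizer in $\overline\Gamma$ of every cusp.
\end{itemize}
\vspace{0.2cm}

\noindent They deduce that the modular symbols of denominator $p^n$ take every admissible value modulo a fixed prime power \cite[Theorem~1.18]{HY}. This leaves open the case of a general subgroup of finite index. It also leaves open whether a given value is attained exactly, rather than up to a congruence.

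We settle both questions by working with $\Delta(N)$ itself. For a primitive vector $v$, let $\cD_N(v)$ be the set of second coordinates of the vectors in the orbit $\Delta(N)v$.

\begin{lthm}[Theorems~\ref{thm:few} and \ref{thm:many}]\label{thmA}
Let $v=(a,c)$ be a primitive vector and let $s\ge1$. There is an integer $n_0$ with the following property. Let $q$ be a nonzero multiple of $p^{n_0}$, and suppose that
\begin{enumerate}
\item[(i)] $q$ has at most $s$ distinct prime factors, or
\item[(ii)] $a\equiv1\pmod{\gcd(c,N)}$.
\end{enumerate}
Then $q\in\cD_N(v)$ if and only if $q\equiv c\pmod N$.
\end{lthm}

Every subgroup of finite index in $\SL_2(\Z)$ contains some $\Delta(N)$. Theorem~\ref{thmA} therefore removes all of the hypotheses on $\Gamma$ from the theorem of He and Yan.

\begin{lthm}[Theorem~\ref{thm:cusps}]\label{thmB}
Let $\Gamma\subset\SL_2(\Z)$ be any subgroup of finite index, and choose $N$ with $\Delta(N)\subset\Gamma$. Then for $n\gg0$ and every integer $a$ prime to $p$, each $\Gamma$-orbit in the $\overline\Gamma$-orbit of $a/p^n$ contains a reduced fraction $a'/p^n$ with $a'\equiv a\pmod N$.
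\end{lthm}

\begin{example}
Let $\rho:\SL_2(\Z)\to A_m$ be a surjection onto an alternating group with $m\ge7$. Since $A_m$ is not a composition factor of any $\SL_2(\Z/M\Z)$, the kernel $\Gamma$ of $\rho$ has $\overline\Gamma=\SL_2(\Z)$. It follows from Theorem~\ref{thm:cusps} that for $n\gg0$, every element of $A_m$ is the image of a matrix whose lower left entry equals $p^n$.
\end{example}

Theorem~\ref{thmA} also applies to infinite quotients of $\Gamma(N)$, such as integral homology. Write $\{x,y\}$ for the class of a path from the cusp $x$ to the cusp $y$.

\begin{lthm}[Theorem~\ref{thm:symbols}]\label{thmC}
Let $z\in H_1(X_1(N),\Z)$. There is an integer $n_0$ such that for every positive multiple $q$ of $p^{n_0}$, we have
\[
z=\{1/q,\,a/q\}
\]
for some integer $a\equiv1\pmod N$ that is prime to $q$.
\end{lthm}

In particular, any given period of a weight two cusp form on $\Gamma_1(N)$ is the difference of two coefficients of its Mazur--Tate element of conductor $p^n$, for all large $n$. See Corollary~\ref{cor:MT}.

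\begin{example}
The classes $A=\{0,1/2\}$ and $B=\{0,1/3\}$ form a basis of $H_1(X_0(11),\Z)$. Fix integers $x$ and $y$. For $n\gg0$, the equation
\[
\{0,a/2^n\}=xA+yB
\]
has an odd solution $a$ if and only if $x+3y\equiv n\pmod5$. Details and small cases are given in \S\ref{S:examples}.
\end{example}

Our proof has the same outline as that of \cite{HY}. One first shows that the class of a matrix and the class of a rational conjugate of it can be varied independently, and one then converts the discrepancy between the two into a cusp with the required denominator. The independence statement of He and Yan \cite[Proposition~2.5]{HY} concerns a finite abelian group. Ours is Theorem~\ref{thm:ihara}, a form of Ihara's lemma \cite{Ihara} for the whole fundamental group of $X(N)$, in which the conjugating matrix may have denominators at primes dividing $N$. Its proof adapts an argument of Serre that appears in \cite{Thompson} and is developed in \cite[\S4]{CDT}. The conversion step is a variant of the folding lemma for continued fractions \cite{MF}, which Niederreiter \cite{Nie} applied to Zaremba's conjecture for powers of small primes.

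\begin{remark}
Our theorems are existence statements, and we give no bound for $n_0$. We do not prove the equidistribution conjectured by Mazur and Rubin and in \cite[Conjecture~1.1]{HY}, and the method does not reach squarefree denominators. Nor do we prove \cite[Conjecture~1.2]{HY} for two or more coordinates, which is what the applications to $\mu$-invariants in \textit{op.\ cit.}\ require when $p\ge5$.
\end{remark}

\section{Preliminaries}

\subsection{Unipotent matrices}

\begin{definition}
For $e\in\Q^2$ and $\sigma\in\Q$, the \textbf{transvection} $\nu_e(\sigma)\in\SL_2(\Q)$ is the map
\[
x\mapsto x+\sigma\det(x,e)\,e.
\]
Explicitly, if $e=(\lambda,\mu)$ then
\[
\nu_e(\sigma)=I+\sigma\begin{pmatrix}\lambda\mu&-\lambda^2\\ \mu^2&-\lambda\mu\end{pmatrix}.
\]
\end{definition}

The map $\sigma\mapsto\nu_e(\sigma)$ is a homomorphism. For $h\in\SL_2(\Q)$ and $r\in\Q$, the definition gives
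\begin{align}
h\,\nu_e(\sigma)\,h^{-1}&=\nu_{he}(\sigma),\label{eq:conj}\\
\tr\big(\nu_e(\sigma)\nu_{e'}(\sigma')\big)&=2-\sigma\sigma'\det(e,e')^2,\label{eq:trace}\\
\nu_e(\sigma)\,(r,0)&=(r+r\sigma\lambda\mu,\ r\sigma\mu^2).\label{eq:column}
\end{align}

The unipotent elements of $\Gamma(N)$ are the $\nu_e(\sigma)$ with $e$ primitive and $\sigma\in N\Z$, and they generate $\Delta(N)$. Consequently, for $h\in\SL_2(\Q)$ and $M\ge1$,
\begin{equation}\label{eq:Delta}
h^{-1}\Gamma(M)h\subset\Gamma(N)\quad\Longrightarrow\quad h^{-1}\Delta(M)h\subset\Delta(N).
\end{equation}

The next lemma is due to Fricke and Wohlfahrt \cite{Woh}.

\begin{lemma}\label{lem:woh}
If $N\mid M$, then $\Gamma(N)=\Delta(N)\Gamma(M)$.
\end{lemma}
\begin{proof}
By induction we may assume that $M=N\ell$ with $\ell$ prime. Consider the matrices $\nu_e(N)$ for $e=(1,0)$, $(0,1)$ and $(1,1)$. If $\ell\nmid N$, then $\Gamma(N)/\Gamma(M)$ embeds in $\SL_2(\F_\ell)$, which is generated by the images of the first two. If $\ell\mid N$, then $I+NX\mapsto X$ embeds $\Gamma(N)/\Gamma(M)$ in the space of trace zero matrices over $\F_\ell$, and the three images form a basis.
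\end{proof}

\begin{lemma}\label{lem:lift}
Let $g\in\SL_2(\Z)$, and let $v_0$ be a primitive vector congruent modulo $N$ to the first column of $g$. Then $v_0$ is the first column of some $g_0\in\Gamma(N)g$.
\end{lemma}
\begin{proof}
Choose $g_1\in\SL_2(\Z)$ with first column $v_0$. Then $g_1^{-1}g\equiv\begin{psmallmatrix}1&k\\0&1\end{psmallmatrix}\pmod N$ for some $k\in\Z$. Take $g_0=g_1\begin{psmallmatrix}1&k\\0&1\end{psmallmatrix}$.
\end{proof}

\subsection{Congruence subgroups of $\SL_2(\Z[1/\ell])$}

Let $\ell$ be a prime. For $M$ prime to $\ell$, write $\Gamma^{(\ell)}(M)$ for the kernel of $\SL_2(\Z[1/\ell])\to\SL_2(\Z/M\Z)$. For a compact open subgroup $K$ of $\SL_2(\Q_\ell)$, put $\Gamma(M,K)=\Gamma^{(\ell)}(M)\cap K$. Let $K_1=\SL_2(\Z_\ell)$, let $K_2$ be its conjugate by $\begin{psmallmatrix}\ell&0\\0&1\end{psmallmatrix}$, and let $K_0=K_1\cap K_2$.

Let $\Af$ denote the finite adeles of $\Q$. By strong approximation, $\SL_2(\Q)$ is dense in $\SL_2(\Af)$, and $\Gamma^{(\ell)}(M)$ is dense in $\SL_2(\Q_\ell)$. We will use the following four results.

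\begin{theorem}\label{thm:input}\phantom{}
\begin{enumerate}
\item Every infinite normal subgroup of $\Gamma^{(\ell)}(M)$ contains $\Gamma^{(\ell)}(M')$ for some $M'$ prime to $\ell$.
\item The group $\Gamma^{(\ell)}(M)$ is the amalgamated product of $\Gamma(M,K_1)$ and $\Gamma(M,K_2)$ over $\Gamma(M,K_0)$.
\item If $K\subset\SL_2(\Q_\ell)$ is a compact open subgroup and $\F$ is a finite field, then the continuous cohomology groups $H^i(K,\F)$ are finite.
\item If $4\mid m$, then $H^2(\SL_2(\Z/m\Z),\Q/\Z)$ has order $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), the subgroup has finite index by the normal subgroup theorem \cite[Chapters~IV and VIII]{Margulis}, and it is then a congruence subgroup by \cite{Men,SerreCSP}. Part (2) holds for any dense subgroup of $\SL_2(\Q_\ell)$; see \cite[\S II.1.4]{Trees}. Part (3) follows from \cite[Chapter~V]{Lazard} and the Hochschild--Serre spectral sequence. Part (4) is the main result of \cite{Beyl}.
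\end{proof}

\subsection{Modular symbols and Mazur--Tate elements}\label{S:MS}

By \cite[\S1]{Manin}, the map
\[
\Gamma_1(N)\to H_1(X_1(N),\Z),\qquad\gamma\mapsto\{x,\gamma x\}
\]
is a surjective homomorphism that does not depend on the cusp $x$. It vanishes on unipotent elements, since each of them fixes a cusp. As $\Gamma_1(N)$ is generated by $\Gamma(N)$ and $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, we obtain a surjection
\begin{equation}\label{eq:manin}
\Gamma(N)/\Delta(N)\to H_1(X_1(N),\Z).
\end{equation}

\begin{definition}
Let $f\in S_2(\Gamma_1(N))$, and put $\xi_f(x)=2\pi i\int_\infty^xf(\tau)\,d\tau$ for $x\in\Q$. The \textbf{Mazur--Tate element} of $f$ of conductor $p^n$ is
\[
\vartheta_n(f)=\sum_{a\in(\Z/p^n\Z)^\times}\xi_f(a/p^n)\,[a]\in\C[(\Z/p^n\Z)^\times].
\]
We write $\cL_f\subset\C$ for the group of periods of $2\pi if(\tau)\,d\tau$ over $H_1(X_1(N),\Z)$.
\end{definition}

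\section{Ihara's lemma for the fundamental group of $X(N)$}

Put $\Pi_N=\Gamma(N)/\Delta(N)$. In this section we show that the classes in $\Pi_N$ of a matrix $\delta$ and of a suitable conjugate $h^{-1}\delta h$ can be prescribed independently. We first deal with the abelian obstruction and then reduce the general case to it.

\subsection{Invariant characters}

Let $\F$ be a field of prime order, and define
\[
\cH=\varinjlim_M\Hom(\Gamma(M),\F),
\]
where the transition maps are given by restriction. The group $\SL_2(\Q)$ acts on $\cH$ by conjugation, and $\Gamma(M)$ fixes the image of $\Hom(\Gamma(M),\F)$. By strong approximation, this action extends uniquely to an action of $\SL_2(\Af)$ with open stabilizers.

\begin{lemma}\label{lem:finite}
Let $\ell$ be a prime. An element of $\cH$ that is fixed by $\SL_2(\Q_\ell)$ is fixed by $\SL_2(\Q)$.
\end{lemma}
\begin{proof}
Let $W$ be the space of $\SL_2(\Q_\ell)$-invariants in $\cH$. It is stable under $\SL_2(\Q)$, because $\SL_2(\Q_\ell)$ is normal in $\SL_2(\Af)$. The group $\SL_2(\Q)$ is generated by divisible subgroups, so it acts trivially on any finite set. It is therefore enough to prove that $W$ is finite.

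For a compact open subgroup $K\subset\SL_2(\Q_\ell)$, put
\[
\cH(K)=\varinjlim_{\ell\nmid M}\Hom(\Gamma(M,K),\F).
\]
If $K'$ is an open normal subgroup of $K$, then $\Gamma(M,K)/\Gamma(M,K')=K/K'$. The limit over $M$ and $K'$ of the corresponding inflation--restriction sequences is an exact sequence
\begin{equation}\label{eq:infres}
0\to H^1(K,\F)\to\cH(K)\to\cH^K\to H^2(K,\F).
\end{equation}

Let $P$ be the space of pairs $(\phi_1,\phi_2)\in\cH(K_1)\oplus\cH(K_2)$ whose two entries have the same image in $\cH$. By \eqref{eq:infres} for $K_0$, the difference of the restrictions of $\phi_1$ and $\phi_2$ defines a linear map $P\to H^1(K_0,\F)$. We claim that this map is injective.

A pair in its kernel is represented, for some $M$, by homomorphisms on $\Gamma(M,K_1)$ and $\Gamma(M,K_2)$ that agree on $\Gamma(M,K_0)$. By Theorem~\ref{thm:input}(2), they extend to a single homomorphism $\Gamma^{(\ell)}(M)\to\F$. By Theorem~\ref{thm:input}(1), this homomorphism vanishes on some $\Gamma^{(\ell)}(M')$. Hence $\phi_1=\phi_2=0$, which proves the claim.

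Theorem~\ref{thm:input}(3) now shows that $P$ is finite. By \eqref{eq:infres} for $K_1$ and $K_2$, the kernel of
\[
W\to H^2(K_1,\F)\oplus H^2(K_2,\F)
\]
lies in the image of $P$. The target is finite as well, so $W$ is finite.
\end{proof}

The following lemma is a special case of the results of \cite[\S4.5]{CDT}. We include a short proof.

\begin{lemma}\label{lem:invariant}
Let $\phi:\Gamma(N)\to\F$ be a homomorphism that vanishes on $\Delta(N)$. If its class in $\cH$ is fixed by $\SL_2(\Z)$, then $\phi=0$.
\end{lemma}
\begin{proof}
For $x\in\SL_2(\Z)$, the homomorphism $\delta\mapsto\phi(x\delta x^{-1})-\phi(\delta)$ vanishes on $\Delta(N)$ and on some $\Gamma(M)$. By Lemma~\ref{lem:woh} it is zero, so $\phi$ itself is invariant under $\SL_2(\Z)$. By the same lemma, it suffices to show that $\phi$ vanishes on $\Gamma(12N)$. We may thus assume that $12\mid N$.

The commutator subgroup of $\SL_2(\Z)$ contains $\Gamma(12)$. The inflation--restriction sequence therefore gives an injection
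\[
\Hom(\Gamma(N),\Q/\Z)^{\SL_2(\Z)}\hookrightarrow H^2(\SL_2(\Z/N\Z),\Q/\Z).
\]
By Theorem~\ref{thm:input}(4), the left-hand side has at most one nonzero element.

We can exhibit this element. The group $\Gamma(N)/\Gamma(2N)$ is the space of trace zero matrices over $\F_2$. The basis in the proof of Lemma~\ref{lem:woh} consists of the three nonzero nilpotent matrices, which $\SL_2(\Z)$ permutes. The sum of the coordinates in this basis is an invariant character, and it is nonzero on $\begin{psmallmatrix}1&N\\0&1\end{psmallmatrix}$. Embed $\F$ in $\Q/\Z$. Since $\phi$ vanishes on this matrix, we conclude that $\phi=0$.
\end{proof}

\subsection{Independence of conjugates}

\begin{lemma}\label{lem:generate}
Let $h\in\SL_2(\Q)$, and let $\ell$ be a prime such that $Nh\notin M_2(\Z_\ell)$. Let $H$ be the group generated by $\Gamma(N)$ and $h\Gamma(N)h^{-1}$. Then the closure $\overline H$ of $H$ in $\SL_2(\Af)$ contains $\SL_2(\Q_\ell)$, and $H$ contains $\Gamma^{(\ell)}(N_0)$, where $N_0$ is the prime-to-$\ell$ part of $N$.
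\end{lemma}
\begin{proof}
The closure $K(N)$ of $\Gamma(N)$ is open, and it is the product of its local components. Hence $U=\overline H\cap\SL_2(\Q_\ell)$ is an open subgroup of $\SL_2(\Q_\ell)$. If $e$ and $e'$ are standard basis vectors, then by \eqref{eq:conj} the group $U$ contains
\[
x=\nu_{he}(N)\,\nu_{e'}(N)\in\SL_2(\Q_\ell).
\]
Up to sign, the numbers $\det(he,e')$ are the entries of $h$. By \eqref{eq:trace}, we can choose $e$ and $e'$ so that $\tr x\notin\Z_\ell$. Then $x$ is diagonalizable over $\Q_\ell$, with eigenvalues of different absolute values. Conjugation by $x$ contracts one of the two unipotent subgroups that fix an eigenvector of $x$, and conjugation by $x^{-1}$ contracts the other. Since $U$ is open, it contains both subgroups, and so $U=\SL_2(\Q_\ell)$.

Finally, $\overline H=H\cdot K(N)$, so $\overline H\cap\SL_2(\Q)=H\cdot\Gamma(N)=H$. The group $\Gamma^{(\ell)}(N_0)$ lies in $\SL_2(\Q_\ell)K(N)\subset\overline H$, and hence in $H$.
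\end{proof}

\begin{theorem}\label{thm:ihara}
Let $h\in\SL_2(\Q)$ be such that $Nh\notin M_2(\Z)$. Let $M$ be a multiple of $N$ with $h^{-1}\Gamma(M)h\subset\Gamma(N)$. Then the homomorphism
\[
\Gamma(M)\to\Pi_N\times\Pi_N,\qquad\delta\mapsto(\delta,\ h^{-1}\delta h)
\]
is surjective.
\end{theorem}
\begin{proof}
Both $\Gamma(M)$ and $h^{-1}\Gamma(M)h$ contain a principal congruence subgroup. By Lemma~\ref{lem:woh}, the image surjects onto each factor. Suppose that it is not the whole product. Goursat's lemma then gives a nontrivial group $Q$ and surjections $\alpha,\beta:\Pi_N\to Q$ such that
\[
\alpha(\delta)=\beta(h^{-1}\delta h)\qquad\text{for all }\delta\in\Gamma(M).
\]
As $Q$ is finitely generated, it has a simple quotient, and we may assume that $Q$ is simple.

Define $\phi:\Gamma(N)\to Q$ and $\phi':h\Gamma(N)h^{-1}\to Q$ by $\phi(x)=\alpha(x)$ and $\phi'(x)=\beta(h^{-1}xh)$. They agree on $\Gamma(M)$. By Lemma~\ref{lem:woh},
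\begin{equation}\label{eq:onto}
\phi(\Gamma(M'))=Q\qquad\text{for every multiple }M'\text{ of }N.
\end{equation}

Choose $\ell$ and define $H$ as in Lemma~\ref{lem:generate}. We claim that for each $x\in H$ there is an inner automorphism $\theta_x$ of $Q$ such that
\begin{equation}\label{eq:theta}
\phi(x\delta x^{-1})=\theta_x(\phi(\delta))
\end{equation}
for all $\delta$ in some principal congruence subgroup, which may depend on $x$. For $x\in\Gamma(N)$, take conjugation by $\phi(x)$. For $x\in h\Gamma(N)h^{-1}$, take conjugation by $\phi'(x)$; then \eqref{eq:theta} holds whenever $\delta$ and $x\delta x^{-1}$ both lie in $\Gamma(M)$. The property is preserved under products, so the claim follows. By \eqref{eq:onto}, the automorphism $\theta_x$ is unique. Thus $\theta:H\to\Aut(Q)$ is a homomorphism.

The kernel of $\theta$ contains $\Delta(N)$, so its intersection with $\Gamma^{(\ell)}(N_0)$ is an infinite normal subgroup of $\Gamma^{(\ell)}(N_0)$. By Theorem~\ref{thm:input}(1), $\theta$ is trivial on $\Gamma(M')$ for some multiple $M'$ of $N$. This means that $\phi(\Gamma(M'))$ is central in $Q$. By \eqref{eq:onto}, the simple group $Q$ is abelian, so we may identify it with a field $\F$ of prime order.

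All of the $\theta_x$ are now trivial. By \eqref{eq:theta}, the class of $\phi$ in $\cH$ is fixed by $H$, and hence by $\overline H\supset\SL_2(\Q_\ell)$. Lemmas~\ref{lem:finite} and \ref{lem:invariant} give $\phi=0$, which contradicts \eqref{eq:onto}.
\end{proof}

\begin{remark}
It is not enough to assume that $h\notin\SL_2(\Z)$. If $\ell^2\mid N$ and $h=\begin{psmallmatrix}\ell&0\\0&1/\ell\end{psmallmatrix}$, then the class of $h^{-1}\delta h$ in $\Pi_{N/\ell^2}$ is determined by each of the two coordinates. The map of Theorem~\ref{thm:ihara} is then not surjective once $N/\ell^2\ge6$.
\end{remark}

\section{Denominators in an orbit of $\Delta(N)$}

This section contains the proof of Theorem~\ref{thmA}. We write $N=p^tN'$ with $p\nmid N'$. We first derive a folding lemma from Theorem~\ref{thm:ihara}, and then apply it three times. The first application produces one power of $p$ in a given orbit, the second produces all large powers, and the third allows an arbitrary cofactor.

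Since $\Delta(N)$ is normal, we have $\Delta(N)xv=x\Delta(N)v$ for all $x\in\SL_2(\Z)$. In particular,
\begin{equation}\label{eq:shift}
\cD_N((a,c))=\cD_N((a+kc,c))\qquad\text{for all }k\in\Z.
\end{equation}

\subsection{A folding lemma}

\begin{lemma}\label{lem:fold}
Let $v$ and $e$ be primitive vectors, let $r\in\Z$, and let $\sigma\in\Q$ have denominator $D$. Suppose that
\begin{enumerate}
\item[(i)] $N\sigma\notin\Z$,
\item[(ii)] $\nu_e(\sigma)(r,0)$ is a primitive vector congruent to $v$ modulo $N$.
\end{enumerate}
Let $M$ be a positive multiple of $ND^2$. Then there is a primitive vector $e_0\equiv e\pmod M$ such that
\[
(r+r\sigma'\lambda\mu,\ r\sigma'\mu^2)\in\Delta(N)v
\]
for all $(\lambda,\mu)\in\Delta(M)e_0$ and all $\sigma'\in\sigma+N\Z$.
\end{lemma}
\begin{proof}
Let $g\in\SL_2(\Z)$ have first column $v$. By (ii) and Lemma~\ref{lem:lift}, there is $g_0\in\Gamma(N)g$ with first column $\nu_e(\sigma)(r,0)$. Put
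\[
h=\nu_e(-\sigma)g_0.
\]
The first column of $h$ is $(r,0)$. Since $e$ is primitive, (i) implies that $Nh\notin M_2(\Z)$. On the other hand, $Dh$ and $Dh^{-1}$ are integral, so $h^{-1}\Gamma(M)h\subset\Gamma(N)$. By Theorem~\ref{thm:ihara}, there is $\delta_0\in\Gamma(M)$ such that
\begin{equation}\label{eq:delta}
\delta\in\Delta(N)gg_0^{-1}\qquad\text{and}\qquad h^{-1}\delta h\in\Delta(N)
\end{equation}
for $\delta=\delta_0$. By \eqref{eq:Delta}, the same then holds for every $\delta\in\Delta(M)\delta_0$.

Set $e_0=\delta_0e$. Any $(\lambda,\mu)\in\Delta(M)e_0$ is of the form $\delta e$ with $\delta\in\Delta(M)\delta_0$. By \eqref{eq:conj},
\[
\nu_{\delta e}(\sigma')\,h=\delta\cdot\nu_e(\sigma'-\sigma)\cdot g_0\cdot(h^{-1}\delta h)^{-1}.
\]
We have $\nu_e(\sigma'-\sigma)\in\Delta(N)$. Together with \eqref{eq:delta}, this shows that the right-hand side lies in $\Delta(N)g$. Its first column therefore lies in $\Delta(N)v$. The first column of the left-hand side is $\nu_{\delta e}(\sigma')(r,0)$, which is given by \eqref{eq:column}.
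\end{proof}

\subsection{One power of $p$}

\begin{proposition}\label{prop:one}
Let $v=(a,c)$ be a primitive vector and let $L\ge1$. Let $r$ be a nonzero integer with $r\equiv c\pmod N$ and $\ord_p(r)>\ord_p(N)$. Then $rp^m\in\cD_N(v)$ for some multiple $m\ge0$ of $L$.
\end{proposition}
\begin{proof}
Put $v'=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}v=(c,-a)$. The set $\cD_N(v)$ consists of the \emph{first} coordinates of the vectors in $\Delta(N)v'$.

As $\gcd(r,a,N)=1$, we can choose $b\equiv-a\pmod N$ prime to $r$. In particular, $p\nmid b$. We apply Lemma~\ref{lem:fold} to $v'$ with
\[
e=(0,1),\qquad\sigma=b/r,\qquad M=2Nr^2|b|.
\]
Condition (i) holds since $\ord_p(r)>\ord_p(N)$, and condition (ii) holds since $\nu_e(\sigma)(r,0)=(r,b)$. We obtain $e_0=(\lambda,\mu)$ with $\lambda\equiv0$ and $\mu\equiv1$ modulo $M$.

For each $j\ge0$, the number $\sigma'=b\mu^j/r$ lies in $\sigma+N\Z$. Hence
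\[
(r+b\lambda\mu^{j+1},\ b\mu^{j+2})\in\Delta(N)v'.
\]
Applying powers of $\begin{psmallmatrix}1&N\\0&1\end{psmallmatrix}$, we see that $\cD_N(v)$ contains every integer congruent to $r+b\lambda\mu^{j+1}$ modulo $Nb\mu^{j+2}$. Note that $N\mid\lambda$ and that $\mu$ is prime to $2Nrb$. It is thus enough to find $j\ge0$ and a multiple $m\ge0$ of $L$ such that
\begin{align}
rp^m&\equiv r\pmod{Nb},\label{eq:first}\\
p^m&\equiv1+r^{-1}b\lambda\mu^{j+1}\pmod{\mu^{j+2}}.\label{eq:second}
\end{align}

After replacing $L$ by a multiple, we may assume that $p^L\equiv1\pmod{N'b\mu}$. Since $p^t\mid r$, the congruence \eqref{eq:first} then holds for every multiple $m$ of $L$.

Choose $j$ so that $j+1\ge\ord_\ell(p^L-1)$ for every prime $\ell\mid\mu$. Each such $\ell$ is odd and divides $p^L-1$. Therefore, modulo any power of $\ell$, the element $p^L$ has $\ell$-power order and generates the image of $1+(p^L-1)\Z_\ell$. These orders are pairwise coprime as $\ell$ varies. By the Chinese remainder theorem, the powers of $p^L$ modulo $\mu^{j+2}$ include every class that is congruent to $1$ modulo $\mu^{j+1}$. Hence \eqref{eq:second} has a solution.
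\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

Since $\Delta(N)\subset\Gamma(N)$, every element of $\cD_N((a,c))$ is congruent to $c$ modulo $N$. We prove the converse, beginning with case (i).

\begin{theorem}\label{thm:few}
Let $v=(a,c)$ be a primitive vector and let $s\ge1$. There is an integer $n_0$ such that $\cD_N(v)$ contains every nonzero $q\equiv c\pmod N$ that is divisible by $p^{n_0}$ and has at most $s$ distinct prime factors.
\end{theorem}
\begin{proof}
By \eqref{eq:shift}, we may assume that $a$ is prime to $N$. By Dirichlet's theorem, we can fix $s+1$ primes that are congruent to $a$ modulo $N$ and do not divide $Np$. Each $q$ under consideration is prime to one of them. It is therefore enough to fix one such prime $r$ and one residue class modulo $Nr$, consisting of integers prime to $r$ and congruent to $c$ modulo $N$, and to treat the $q$ in this class.

Put $k=t+1$. We may assume that the class contains a multiple $q_0$ of $p^{2k+t}$, as otherwise there is nothing to prove. We apply Lemma~\ref{lem:fold} with
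\[
e=(N',p^k),\qquad\sigma=\frac{q_0}{rp^{2k}},\qquad M=Nr^2.
\]
The denominator of $\sigma$ is $r$, so (i) holds. By \eqref{eq:column},
\[
\nu_e(\sigma)(r,0)=(r+N'q_0/p^k,\ q_0).
\]
The integer $N'q_0/p^k$ is divisible by $N$ and by every prime factor of $q_0$, whereas $r\nmid q_0$. So (ii) holds, and the lemma provides a vector $e_0\equiv e\pmod M$.

Let $L$ be the order of $p$ modulo $N'r$. The second coordinate of $e_0$ is congruent to $p^k$ modulo $M$, and $k>t=\ord_p(M)$. Proposition~\ref{prop:one}, applied at level $M$, gives a multiple $m\ge0$ of $L$ such that
\[
p^{k+m}\in\cD_M(e_0).
\]

Now let $q\equiv q_0\pmod{Nr}$ be divisible by $p^{2k+2m+t}$, and put $\sigma'=q/(rp^{2k+2m})$. The integer
\[
r(\sigma'-\sigma)=\frac{q}{p^{2k+2m}}-\frac{q_0}{p^{2k}}
\]
is divisible by $p^t$. It is also divisible by $N'r$, because $p^m\equiv1\pmod{N'r}$. Hence $\sigma'\in\sigma+N\Z$. Taking $\mu=p^{k+m}$ in Lemma~\ref{lem:fold}, we find that $q=r\sigma'\mu^2$ lies in $\cD_N(v)$.
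\end{proof}

For case (ii) we dispense with the auxiliary prime $r$. The denominator of $\sigma$ is now a power of $p$, which forces the exponent of $p$ in $\mu$ to be about half of that in $q$. Theorem~\ref{thm:few} supplies every such exponent.

\begin{theorem}\label{thm:many}
Let $v=(a,c)$ be a primitive vector with $a\equiv1\pmod{\gcd(c,N)}$. There is an integer $n_0$ such that $\cD_N(v)$ contains every nonzero $q\equiv c\pmod N$ that is divisible by $p^{n_0}$.
\end{theorem}
\begin{proof}
By \eqref{eq:shift}, we may assume that $a\equiv1\pmod N$. Put $M=Np^{2t+4}$. For each nonzero $q\equiv c\pmod N$ with $\ord_p(q)\ge3t+4$, define
\[
m(q)=\left\lfloor\frac{\ord_p(q)+t}{2}\right\rfloor+1,\qquad\sigma(q)=\frac{q}{p^{2m(q)}}.
\]
The denominator of $\sigma(q)$ is $p^{t+1}$ or $p^{t+2}$, and $\ord_p(q)-m(q)\ge t+1$.

The pair consisting of $\sigma(q)$ modulo $N\Z$ and $p^{m(q)}$ modulo $M$ takes only finitely many values. It suffices to treat those $q$ for which it takes the same value as for a fixed $q_0$. We apply Lemma~\ref{lem:fold} with
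\[
r=1,\qquad e=(N',p^{m(q_0)}),\qquad\sigma=\sigma(q_0).
\]
Condition (i) is clear from the denominator of $\sigma$. We have
\[
\nu_e(\sigma)(1,0)=(1+N'q_0/p^{m(q_0)},\ q_0),
\]
and $N'q_0/p^{m(q_0)}$ is divisible by $N$ and by every prime factor of $q_0$. So (ii) holds, and we obtain a vector $e_0\equiv e\pmod M$.

The second coordinate of $e_0$ is congruent to $p^{m(q)}$ modulo $M$. By Theorem~\ref{thm:few}, applied at level $M$, we have $p^{m(q)}\in\cD_M(e_0)$ once $\ord_p(q)$ is large enough. Taking $\mu=p^{m(q)}$ and $\sigma'=\sigma(q)$ in Lemma~\ref{lem:fold} gives $q\in\cD_N(v)$.
\end{proof}

\section{Cusps and modular symbols with prescribed denominators}

We now deduce Theorems~\ref{thmB} and \ref{thmC} from Theorem~\ref{thmA}.

\subsection{Subgroups of finite index}

Let $\Gamma\subset\SL_2(\Z)$ be a subgroup of finite index, and let $N$ be such that $\Delta(N)\subset\Gamma$. Any multiple of the order of $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ as a permutation of $\SL_2(\Z)/\Gamma$ will do. By Lemma~\ref{lem:woh}, every congruence subgroup containing $\Gamma$ contains $\Gamma(N)$, so $\overline\Gamma=\Gamma\cdot\Gamma(N)$. Theorem~\ref{thmB} is the case $q=p^n$ of the following statement.

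\begin{theorem}\label{thm:cusps}
Let $s\ge1$. There is an integer $n_0$, depending only on $\Gamma$, $N$, $p$ and $s$, with the following property. Let $(a,q)$ be a primitive vector such that $q$ is a nonzero multiple of $p^{n_0}$. Suppose that
\begin{enumerate}
\item[(i)] $q$ has at most $s$ distinct prime factors, or
\item[(ii)] $a\equiv1\pmod{\gcd(q,N)}$.
\end{enumerate}
Then every $\Gamma$-orbit in $\overline\Gamma\cdot(a,q)$ contains a vector $(a',q)$ with $a'\equiv a\pmod N$.
\end{theorem}
\begin{proof}
The group $\Gamma\cap\Gamma(N)$ has finitely many orbits on the set of primitive vectors. Choose representatives $v_1,\dots,v_k$, and take $n_0$ large enough for Theorem~\ref{thmA} to apply to each of them.

Let $O$ be a $\Gamma$-orbit in $\overline\Gamma\cdot(a,q)$. Since $\overline\Gamma=\Gamma\cdot\Gamma(N)$, it contains a vector congruent to $(a,q)$ modulo $N$. It therefore contains some $v_i$ with the same property. By Theorem~\ref{thmA}, the orbit $\Delta(N)v_i\subset O$ contains a vector $(a',q)$. This vector is congruent to $v_i$ modulo $N$, so $a'\equiv a\pmod N$.
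\end{proof}

\begin{corollary}
Let $v$ be a primitive vector and let $S$ be a finite set of primes. Consider the nonzero integers $q$ whose prime factors all lie in $S$. With finitely many exceptions, such a $q$ is the second coordinate of a vector in $\Gamma v$ if and only if it is congruent modulo $N$ to one.
\end{corollary}
\begin{proof}
The orbit $\Gamma v$ is the union of the sets $\Delta(N)w$ with $w\in\Gamma v$. Choose one $w$ for each residue class modulo $N$ that occurs as a second coordinate, and apply Theorem~\ref{thm:few} to each such $w$ and each $p\in S$, with $s=|S|$. For any $n_0$, all but finitely many of the integers $q$ are divisible by $p^{n_0}$ for some $p\in S$.
\end{proof}

\subsection{Integral homology}

\begin{theorem}\label{thm:symbols}
Let $\gamma\in\Gamma(N)$. There is an integer $n_0$ such that for every positive multiple $q$ of $p^{n_0}$, some $\gamma'\in\Delta(N)\gamma$ maps $(1,q)$ to a vector of the form $(a,q)$. In particular, Theorem~\ref{thmC} holds.
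\end{theorem}
\begin{proof}
For $0\le j<N$, the vector $v_j=\gamma(1,j)$ is congruent to $(1,j)$ modulo $N$. Take $n_0$ large enough for Theorem~\ref{thm:many} to apply to every $v_j$. If $q\equiv j\pmod N$, then
\[
(1,q)=\nu_{(0,1)}(q-j)\,(1,j)\in\Delta(N)(1,j),
\]
and so $\Delta(N)v_j=\Delta(N)\gamma(1,q)$. This orbit contains a vector $(a,q)$, which proves the first assertion.

Given $z\in H_1(X_1(N),\Z)$, choose $\gamma$ mapping to $z$ under \eqref{eq:manin}. Then $\gamma'$ also maps to $z$, so $z=\{1/q,\gamma'(1/q)\}=\{1/q,a/q\}$. The vector $(a,q)$ is primitive and congruent to $(1,q)$ modulo $N$.
\end{proof}

\begin{corollary}\label{cor:MT}
Let $f\in S_2(\Gamma_1(N))$ and $\Omega\in\cL_f$. For $n\gg0$, the number $\xi_f(1/p^n)+\Omega$ is a coefficient of $\vartheta_n(f)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thmC} to a class with period $\Omega$, and note that $\xi_f(a/p^n)$ depends only on $a$ modulo $p^n$.
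\end{proof}

\begin{remark}
If $p\nmid N$, then all the reduced fractions $a/p^n$ are $\Gam ma_1(N)$-equivalent, so every coefficient of $\vartheta_n(f)$ lies in $\xi_f(1/p^n)+\cL_f$. Moreover, $\xi_f(1/p^n)$ depends only on $p^n$ modulo $N$. In this case, Corollary~\ref{cor:MT} determines exactly which complex numbers are coefficients of $\vartheta_n(f)$ for all large $n$ with $p^n$ in a given class modulo $N$.
\end{remark}

\section{Examples}\label{S:examples}

We illustrate Theorem~\ref{thmC} with $N=11$ and $p=2$. Recall that $A=\{0,1/2\}$ and $B=\{0,1/3\}$ form a basis of $H_1(X_0(11),\Z)$. The cover $X_1(11)\to X_0(11)$ is cyclic and unramified of degree $5$. It corresponds to the homomorphism
\[
H_1(X_0(11),\Z)\to(\Z/11\Z)^\times/\{\pm1\},\qquad\{0,a/q\}\mapsto q\quad(11\nmid q).
\]
Since $3\equiv-2^3\pmod{11}$, the class $xA+yB$ is sent to $2^{x+3y}$. Thus $\{0,a/2^n\}=xA+yB$ with $a$ odd forces
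\begin{equation}\label{eq:eleven}
x+3y\equiv n\pmod5.
\end{equation}

Conversely, suppose that \eqref{eq:eleven} holds. Then $xA+yB-\{0,1/2^n\}$ comes from $H_1(X_1(11),\Z)$. For fixed $(x,y)$, this difference depends only on $2^n$ modulo $11$. By Theorem~\ref{thmC}, the class $xA+yB$ occurs for all large $n$ satisfying \eqref{eq:eleven}.

The table below lists the classes that occur for $n\le6$. It was obtained from Manin's continued fraction method \cite{Manin}. The Manin symbols $(c:1)$ for $c=1,\dots,10$ are
\[
0,\quad A,\quad B,\quad B-A,\quad -A,\quad -A,\quad -B,\quad A-B,\quad A,\quad 0,
\]
and $(0:1)=-(1:0)$.

\vspace{0.2cm}
\begin{center}
\begin{tabular}{|c||l|}
\hline
$n$ & pairs $(x,y)$ with $xA+yB=\{0,a/2^n\}$ for some odd $a$\\
\hline\hline
1 & $(1,0)$\\ \hline
2 & $(-1,1),\ (0,-1)$\\ \hline
3 & $(0,1),\ (1,-1)$\\ \hline
4 & $(-1,0),\ (1,1),\ (2,-1)$\\ \hline
5 & $(0,0),\ (2,1),\ (3,-1),\ (-2,-1),\ (-3,1)$\\ \hline
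6 & $(1,0),\ (-1,-1),\ (-2,1),\ (3,1),\ (4,-1),\ (-3,3),\ (0,-3)$\\ \hline
\end{tabular}
\end{center}
\vspace{0.2cm}

Each denominator gives only finitely many classes, while \eqref{eq:eleven} has infinitely many solutions. The integer $n_0$ in Theorem~\ref{thmC} must therefore depend on $z$, and the one in Theorem~\ref{thmA} must depend on $v$.

\end{document}
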